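\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\title{\bf The star discrepancy of $L^2$-optimal point sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every set of $N$ points in the unit square which minimizes the $L^2$-discrepancy has star discrepancy $O(\log N)$ and $L^s$-discrepancy $O(\sqrt{s\log N})$ for all $s\ge1$. Both orders in $N$ are best possible. It is enough that the set cannot be improved by moving one point or by exchanging a coordinate between two points. The conclusion fails for sets which are only asymptotically optimal. As an application, local search by transpositions turns every two-dimensional Latin hypercube design into one with discrepancy of optimal order.
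\end{abstract}

\noindent{\em Key words: Star discrepancy, $L^2$-discrepancy, optimal point sets, local search, uniform designs.}

\medskip
\noindent{\em 2020 Mathematics Subject Classification: 11K38, 65C05, 62K99.}

\section{Introduction}

Let $P$ be a set of $N\ge2$ points in $[0,1]^2$, repetitions being allowed. Its deviation from the uniform distribution is described by the discrepancy function
\[
D_P(x,y):={\rm card}\{p\in P:\ p_1<x,\ p_2<y\}-Nxy .
\]
The norm $\|D_P\|_s$ is the $L^s$-discrepancy of $P$, and $\|D_P\|_\infty$ is its star discrepancy. The smallest possible orders are classical.

\smallskip
-- Every $P$ satisfies $\|D_P\|_2\ge c\sqrt{\log N}$ (Roth \cite{Roth}), even $\|D_P\|_1\ge c\sqrt{\log N}$ (Hal\'asz \cite{Hal}), and $\|D_P\|_\infty\ge c\log N$ (Schmidt \cite{Sch}).

\smallskip
-- These orders are attained by arithmetic constructions (see \cite{Dav,DT,BLPV}).

\smallskip
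By compactness there is, for every $N$, a set which minimizes $\|D_P\|_2$. We call it {\em $L^2$-optimal}. This paper settles the question whether $L^2$-optimal sets are also of optimal order in $L^s$ for $2<s\le\infty$. On the unit interval the answer is simple, because the centered grid is optimal for all $s$ at once (see \cite{KP}).

The question matters for numerical integration. The Koksma--Hlawka inequality bounds the integration error by the star discrepancy, which is difficult to optimize. The squared $L^2$-discrepancy is an explicit pair energy \cite{War}. For this reason, recent constructions minimize the latter and are then assessed by the former \cite{MPMC,CCDK,CH}, with excellent results in the plane. Chen, Cl\'ement, Doerr and Kirk point out that this substitution has no theoretical guarantee, and they ask for a sharp connection between the two criteria \cite[Section 5.1]{CCDK}. Earlier, Steinerberger \cite{Ste} asked for energies whose minimization improves discrepancy.

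Little seems to be known about the minimizers. The general inequality $\|D_P\|_\infty\le C(N\|D_P\|_2)^{1/2}$ (see \cite{NTT,DT}) bounds their star discrepancy by $O(N^{1/2}(\log N)^{1/4})$. We show below that no inequality between the two norms can give less than $N^{1/3}$. For the periodic $L^2$-discrepancy, minimizers have been determined for small $N$, and Fibonacci lattices are conjectured to be optimal \cite{HO,BNR}. The closest asymptotic result we know is one-dimensional: Denkta\c s \cite{Den} proved that greedy minimization of the periodic $L^2$-discrepancy on the circle gives a sequence of logarithmic discrepancy.

Our main step is to bound the mean of $D_P$ on every rectangle of area at least $1/N$. Exchanges of coordinates give a two-point monotonicity condition, of the kind familiar in optimal transport. We turn it into a Caccioppoli inequality for the operator $\partial_x^2\partial_y^2$, and we use cut-off functions as in planar Liouville theorems (see \cite{BCN}). Near the boundary we use comparisons involving one point, together with a bound on the gain from an additional point. Graf, Luschgy and Pag\`es \cite{GLP} used these two devices to bound the $L^s$-error of $L^r$-optimal quantizers. The final passage from local averages to norms is a standard dyadic argument (compare \cite{BLPV,Den}).

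Section~\ref{sec:main} states the results and derives the optimality conditions. Section~\ref{sec:local} contains local estimates and reduces the problem to the bound on averages. Sections~\ref{sec:energy} to~\ref{sec:gain} prove that bound. Section~\ref{sec:latin} treats Latin hypercube designs.

\bigskip
\noindent{\sc Notations.} $\bullet$ Rectangles have sides parallel to the axes. We write $|R|$ for the area of $R$ and $tR$ for its concentric dilate. Lebesgue measure is $\lambda$, and distances are taken in the maximum norm.

$\bullet$ We set $(f\otimes g)(x,y)=f(x)g(y)$, $\sigma(f)=\int f\,d\sigma$, and
\[
\Box f(z,z')=f(z)+f(z')-f(z_1,z_2')-f(z_1',z_2).
\]
Up to sign, $\Box f(z,z')$ is the integral of $f_{xy}$ over the rectangle spanned by $z$ and $z'$.

$\bullet$ A {\em dyadic number} is a number $2^j$, $j\in\Z$. The letters $C,c$ denote positive absolute constants which may change from line to line.

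\section{The upper estimate}\label{sec:main}

Call $P$ {\em stable} if $\|D_P\|_2$ is not decreased by any of the following operations:

\smallskip
-- a {\em move}, which replaces one point of $P$ by an arbitrary point of $[0,1]^2$;

-- a {\em swap}, which replaces two points $p,q$ of $P$ by $(p_1,q_2)$ and $(q_1,p_2)$.

\smallskip
\noindent Every $L^2$-optimal set is stable.

\begin{Thm}\label{T1}
Every stable set $P$ of $N\ge2$ points satisfies
\begin{equation}\label{main}
\|D_P\|_\infty\le C\log N\qquad\mbox{and}\qquad\int_{[0,1]^2}\exp\Big(\frac{D_P^2}{C\log N}\Big)\le2 .
\end{equation}
In particular $\|D_P\|_s\le C\sqrt{s\log N}$ for all $s\ge1$.
\end{Thm}

We deduce it from the following local statement.

\begin{Thm}\label{T2}
For every stable set $P$ of $N$ points and every rectangle $R\subset[0,1]^2$,
\[
\Big|\int_RD_P\Big|\le C\Big(|R|+\frac1N\Big).
\]
\end{Thm}

\noindent{\sc Comments.} $\bullet$ By the lower bounds recalled above, every stable set has $L^s$-discrepancy of optimal order in $N$ for each $s\in[1,\infty]$. This is informative even for $s=2$: every stable set is within a constant factor of the global minimum.

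$\bullet$ We do not obtain useful numerical constants. The proof does not cover dimensions $d\ge3$, where a swap changes the discrepancy function far away from the two points.

\medskip
Asymptotic optimality is not sufficient for Theorem~\ref{T1}.

\medskip
\noindent{\bf Counter-example.} Let $P$ be $L^2$-optimal. By Theorem~\ref{T1}, the strip $[\frac12,\frac12+N^{-2/3})\times[0,1)$ contains $n=N^{1/3}+O(\log N)$ points. Move them horizontally to the line $x=\frac12$ and call the new set $P'$. The discrepancy function changes by at most $n$, and only on the closure of the strip. Hence $\|D_{P'}\|_2\le\|D_P\|_2+O(1)=(1+o(1))\|D_P\|_2$. But $D_{P'}(\cdot,1)$ has a jump of size $n$, so $\|D_{P'}\|_\infty\ge(\frac12-o(1))N^{1/3}$.

\subsection*{Normalization and optimality conditions}

Let $P$ be stable. Apply the symmetry $z\mapsto(1,1)-z$ and put $\mu=\sum_{p\in P}\delta_p$ and $\sigma=\mu-N\lambda$. The discrepancy function and its potential become
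\[
D(x,y)=\sigma\big((x,1]\times(y,1]\big),\qquad U(x,y)=\int_0^x\!\!\int_0^yD .
\]
A point $p$ contributes the indicator of $[0,p_1)\times[0,p_2)$ to $D$. So a move or a swap replaces $D$ by $D-g$, where $g$ takes values in $\{-1,0,1\}$, and stability means that
\begin{equation}\label{stab}
\int Dg\le\frac12\int|g| .
\end{equation}
Moving $p$ to $z$ gives $U(p)\le U(z)+\frac12$. Summing over $p$ and integrating over $z$, we get
\begin{equation}\label{apriori}
\|D\|_2^2=\sigma(U)\le N/2 .
\end{equation}

Call a number $A\ge1$ of the form $N4^{-j}$, $j\ge0$, {\em admissible} if $|\int_RD|\le A(|R|+A/N)$ for all rectangles $R\subset[0,1]^2$. The number $N$ is admissible. From now on {\em $A$ is the smallest admissible number}. To prove Theorem~\ref{T2} we must show that $A$ is bounded. By (\ref{apriori}),
\[
\Big|\int_RD\Big|\le(N|R|/2)^{1/2}\le A'|R|+\frac N{8A'}\qquad\mbox{for all }A'>0,
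\]
so $A\le4N^{2/3}$. Put
\[
S=\sqrt{N/A},\qquad\eps=\frac1{2A}.
\]
Then $S\ge1$ is dyadic. If $A\to\infty$, then $\eps\to0$ and $S\to\infty$.

We now dilate the square to $\Omega=[0,S]^2$ and divide all masses by $A$, keeping the names $P,\mu,\sigma,D,U$. Thus $\sigma=\mu-\lambda$ on $\Omega$, $\sigma(\Omega)=0$, $U_{xy}=D$, and
\begin{equation}\label{norm}
\Big|\int_RD\Big|\le|R|+1\qquad(R\subset\Omega).
\end{equation}
For $p,q\in P$ and $t\in[0,S]$, inequality (\ref{stab}) yields
\begin{align}
\Box U(p,q)&\le\eps|p_1-q_1|\,|p_2-q_2|,\label{S}\\
U(p)-U(t,p_2)&\le\eps|p_1-t|\,p_2,\label{M1}\\
U(p)-\eps p_1p_2&\le m:=\min_{z\in\Omega}\big(U(z)+\eps z_1z_2\big)\le0.\label{M2}
\end{align}
Inequality (\ref{M1}) also holds with the coordinates interchanged. The number $|m|$ is proportional to the largest decrease of $\int D^2$ that can be obtained by adding one point to $\mu$.

By Fubini's theorem, for Lipschitz functions with $f(0)=g(0)=0$,
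\begin{equation}\label{ibp}
\sigma(f\otimes g)=\int_\Omega D\,(f'\otimes g').
\end{equation}
In particular $\sigma(\min(\cdot,x)\otimes\min(\cdot,y))=U(x\wedge S,y\wedge S)$ for $x,y\ge0$.

Finally, extend $U$ to $\R^2$ by the rules $U(-x,y)=-U(x,y)$ and $U(2S-x,y)=U(x,y)$, and the same rules in $y$. Then $U$ is $4S$-periodic in each variable. Put $D=U_{xy}$ on $\R^2$. The integral of $D$ over any rectangle $R$ is a signed sum of integrals over at most four rectangles in $\Omega$, of total area at most $|R|$. Hence
\begin{equation}\label{u}
u(R):=\sup_{R'\subset R}\Big|\int_{R'}D\Big|\le|R|+4,
\end{equation}
where $R'$ ranges over rectangles. The function $u$ is invariant under the reflections in the lines $x\in S\Z$ and $y\in S\Z$. Below, ``by symmetry'' refers to these reflections.

\section{The local estimates}\label{sec:local}

\begin{Lem}\label{mass}
Let $I,J\subset(0,\infty)$ be bounded intervals with $|I|\le{\rm dist}(0,I)$, and let $R=I\times J$. Then
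\[
\mu(R)\le C\big(|R|+\eps+u(9R)/|R|\big).
\]
Consequently $\mu(R)\le C$ if $|R|\le1$.
\end{Lem}

\begin{proof}
Put $a=|I|$ and $b=|J|$. If ${\rm dist}(0,J)\ge b$, apply (\ref{ibp}) to the trapezoidal functions equal to $1$ on $I$ and $J$ and supported in $3I$ and $3J$.

Otherwise $J\subset(0,2b]$. Let $I'$ be one half of $I$, and let $p$ be a lowest point of $P$ in $I'\times(0,2b]$, if there is one. Put $\Lambda(x)=(1-|x-p_1|/a)_+$ and $g_t(y)=\min(1,y/t)$. We have
\[
a\Lambda=2\min(\cdot,p_1)-\min(\cdot,p_1-a)-\min(\cdot,p_1+a).
\]
So (\ref{M1}), with $t=p_1-a$ and $t=(p_1+a)\wedge S$, gives $\sigma(\Lambda\otimes g_{p_2})\le2\eps$. By (\ref{ibp}), $|\sigma(\Lambda\otimes g_{4b})|\le u(9R)/|R|$. The function $\Lambda\otimes(g_{p_2}-g_{4b})$ is nonnegative, has integral at most $4|R|$, and is at least $\frac14$ on $I'\times[p_2,2b]$. This proves the first claim.

For the second, lengthen $J$ until $|R|=1$ and use (\ref{u}).
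\end{proof}

Let $R_a(z)$ be the rectangle with center $z$, width $a$ and height $1/a$.

\begin{Lem}\label{incr}
Let $z\in\Omega$ and $a>0$. Let $f$ be a step function on $[0,S]$ with at most four jumps and $|f|\le3/a$. Assume that $H(x)=\int_0^xf$ vanishes on $[0,S]\setminus[z_1-a,z_1+a]$. Then
\[
\Big|\int_0^Sf(x)D(x,z_2)\,dx\Big|\le C\big(\eps+u(12R_a(z))^{1/3}\big)\le C .
\]
\end{Lem}

\begin{proof}
Write $u=u(12R_a(z))\le C$. The integral equals $\sigma(H\otimes\one_{(z_2,\infty)})$. Let $0<t\le1$ and $J=(z_2,z_2+t/a]$. Let $g$ rise linearly from $0$ to $1$ across $J$ and be constant on either side. By (\ref{ibp}), $|\sigma(H\otimes g)|\le Cu/t$. The remaining part is at most $Ct+\mu(|H|\otimes\one_J)$ in absolute value.

Cover $(0,\infty)$ by the intervals
\begin{equation}\label{cover}
(ia,(i+1)a],\quad i\ge1,\qquad\mbox{and}\qquad(2^{-j}a,2^{1-j}a],\quad j\ge1.
\end{equation}
For each $j\ge0$, boundedly many of them have length $2^{-j}a$ and meet the support of $H$. On such an interval $I$ we have $|H|\le C2^{-j}$, and Lemma~\ref{mass} gives $\mu(I\times J)\le C\min(1,t+\eps+2^ju/t)$. Summing over $j$, we bound the integral by
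\[
C\big(t+\eps+u/t+\sqrt{u/t}\,\big).
\]
Take $t=\min(1,u^{1/3})$, or let $t\to0$ if $u=0$.
\end{proof}

\begin{Cor}\label{tele}
Let $R\subset\R^2$ have center $z$, dyadic width $a_0$ and dyadic height $b$, with $a_0b\le1$. Then
\begin{equation}\label{teles}
\frac1{|R|}\Big|\int_RD\Big|\le C\sum_a\big(\eps+u(13R_a(z))^{1/3}\big)\le C\log\frac2{|R|},
\end{equation}
where $a$ runs over the dyadic numbers with $a_0\le a\le\min(1/b,2S)$. Moreover, every rectangle $R\subset\R^2$ satisfies
\begin{equation}\label{mod}
\Big|\int_RD\Big|\le C\big(|R|+|R|^{1/2}\big).
\end{equation}
\end{Cor}

\begin{proof}
Let $T_a$ be the centered moving average of length $a$ in $x$. For dyadic $a\ge4S$ we have $T_aD=0$, by periodicity of $U$. For $a\le2S$ and $z'\in\Omega$, fold the kernel of $T_a-T_{2a}$ at $z'_1$ onto $[0,S]$, using the symmetries of $D$. The resulting function $f$ satisfies the assumptions of Lemma~\ref{incr}. Indeed, if $z_1'+a<S$, only the even reflection at $0$ occurs, so that $\int f=0$. By symmetry,
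\[
|(T_a-T_{2a})D(z')|\le C\big(\eps+u(12R_a(z'))^{1/3}\big)\qquad\mbox{for }z'\in\R^2,\ z'_2\notin S\Z.
\]
Now write $T_{a_0}=\sum_{a_0\le a<1/b}(T_a-T_{2a})+T_{1/b}$ and average in $y$ over the side of $R$. The last term contributes at most $u(R_{1/b}(z))$, and it vanishes if $1/b\ge4S$. This proves (\ref{teles}).

For $|R|\le1$, cut $R$ according to the binary expansions of its side lengths. A piece of area $t$ contributes at most $C\sqrt t$, and summation gives (\ref{mod}). For $|R|\ge1$ use (\ref{u}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}, assuming that $A$ is bounded]
Fix $y$. Let $M_0,\dots,M_n$ be the dyadic martingale of $D(\cdot,y)$ on $[0,S]$, stopped at intervals of length $1/S$, so that $2^n=S^2\le N$. By Lemma~\ref{incr}, $M_0$ and all the increments are bounded by $C$.

If $I$ is an interval of the last generation other than the first one, Lemma~\ref{mass} gives $\mu(I\times(0,S])\le C$. Hence $|D-M_n|\le C$ and $|D|\le C(n+1)$ for $x>1/S$. By right continuity the last bound also holds at $x=1/S$. Since $\sigma(\Omega)=0$,
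\[
\mu([0,1/S]\times[0,S])\le1-D(1/S,0)\le C(n+1).
\]
Therefore $|D|\le C(n+1)$ on all of $\Omega$.

By the Azuma--Hoeffding inequality, $\exp(cM_n^2/(n+1))$ has bounded mean. The exceptional strip $x\le1/S$ has relative measure $2^{-n}$. So $\exp(cD^2/(n+1))$ has bounded mean on $\Omega$ for small $c$. By Jensen's inequality, the mean is at most $2$ after $c$ is decreased. Returning to the original units multiplies $D$ by $A\le C$.
\end{proof}

\section{The energy inequality}\label{sec:energy}

In this section and the next two, $k$ is a sufficiently large power of two and
\[
K=2^k,\qquad L=k^2,\qquad\tau=K^{-8}.
\]
We assume that $A$ is large in terms of $k$; in particular $\eps\le K^{-4}$ and $S\ge K$. {\em The constants $C,c$ do not depend on $k$.}

Note first that $|m|\le C$. Indeed, apply (\ref{ibp}) and (\ref{norm}) to the product of two tent functions on $[0,T]$. For a large absolute constant $T$, this shows that $[0,T]^2$ contains a point of $P$. Then use (\ref{M2}).

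A {\em shape} is a pair $(\ell,h)$ of dyadic numbers with $\ell h=L$ and $\ell,h\le4S$. Its coordinates are $(x/\ell,y/h)$. In these coordinates $D$ keeps its values, and we divide $U$ by $L$, so that still $U_{xy}=D$. Then
\[
\Omega=[0,X]\times[0,Y]\quad\mbox{with }X,Y\ge\tfrac14,\qquad\sigma=\mu-L\lambda .
\]
Inequalities (\ref{S}), (\ref{M1}) and (\ref{mod}) keep their form, and (\ref{M2}) holds with $m/L$ in place of $m$. We fix a shape and work in its coordinates.

Let $V(z)$ and $W(z)$ be the means of $U$ and $D$ on the square of side $\tau$ centered at $z$. Then $W=V_{xy}$. The weak derivatives $W_x$, $W_y$ and $F:=W_{xy}$ are bounded functions. By (\ref{teles}),
\begin{equation}\label{Wb}
|W|\le Ck .
\end{equation}

Put $r=\frac18$. Fix a smooth even probability density $\varphi$, nonincreasing on $\R_+$ and positive exactly on $(-r,r)$. Like every nonnegative function with bounded second derivative, it satisfies $\varphi'^2\le C\varphi$. For $\xi\in\R^2$ let $w_\xi=\varphi(\cdot-\xi_1)\otimes\varphi(\cdot-\xi_2)$. Let $\widetilde f$ be the function obtained from $f$ by subtracting a function of $x$ and a function of $y$, so that its $w_\xi$-mean in each variable is zero. Set
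\[
\langle f,g\rangle_\xi=\int w_\xi\widetilde f\,\widetilde g=\frac14\iint w_\xi(z)w_\xi(z')\,\Box f\,\Box g\,dz\,dz',\qquad e(\xi)=\langle W,W\rangle_\xi .
\]
We call $e$ the {\em energy density}.

To take the axes into account, define for $t,x\ge0$
\[
\psi_t(x)=\varphi(x-t)-\varphi(x+t),\quad\bar\psi_t=\int_0^\infty\psi_t=\int_{-t}^t\varphi,\quad\kappa_t(x)=\varphi(x-t)+\varphi(x+t)-\bar\psi_t\psi_t(x).
\]
These functions are nonnegative, $\int_0^\infty\kappa_t\le1$, and $\kappa_t=0$ for $t\ge r$. For $\xi\in\Omega$ put
\[
\Gamma(\xi)=\frac mL\int_{\R_+^2}(\kappa_{\xi_1}\otimes\kappa_{\xi_2})F,
\]
and extend $\Gamma$ to $\R^2$ by even reflections. It vanishes outside the $r$-neighborhood of the lattice $2X\Z\times2Y\Z$.

\begin{Pro}\label{P1}
For every $\xi\in\R^2$ we have $\Gamma(\xi)\le|m|$ and
\[
\langle V,F\rangle_\xi\le\tfrac14e(\xi)+\Gamma(\xi)+CLK^{-4}.
\]
\end{Pro}

\begin{proof}
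By symmetry assume $\xi\in\Omega$. Let $Z=(\xi+[-r,r]^2)\cap\R_+^2$. We write $\psi_i,\bar\psi_i,\kappa_i$ for the quantities with $t=\xi_i$, and $\omega=K^{-4}$.

\smallskip
{\em Step 1: the smoothed optimality conditions.} Let $\mu^\sharp$ be the sum of $\mu$ and its three images under the reflections in $x=X$ and $y=Y$. These reflections preserve $U$, and folding does not increase differences of coordinates. So (\ref{S})--(\ref{M2}) hold for the atoms of $\mu^\sharp$.

The distribution $D_{xy}$ is odd across both axes. Put $\vartheta(x,t)=\tau^{-1}(\one_{|x-t|\le\tau/2}-\one_{x+t\le\tau/2})\ge0$, and note that $\int_0^\infty\vartheta(x,t)dt=\min(1,2x/\tau)$. Almost everywhere on $[0,X+r]\times[0,Y+r]$ we therefore have
\begin{equation}\label{nu}
\nu:=L+F=\rho+\rho',\qquad\rho(z)=\int\vartheta(z_1,p_1)\vartheta(z_2,p_2)\,d\mu^\sharp(p),
\end{equation}
where $0\le\rho'\le L$ and $\rho'(z)=0$ unless $\min(z_1,z_2)\le\tau/2$. Thus $F\ge-L$, which gives $\Gamma\le|m|$. Also $\int_Z\rho'\le L\tau$, and $\int_Z\nu\le L+4\|W\|_\infty\le CL$.

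If $\rho(z)>0$, then $z$ is within $\tau$ of an atom of $\mu^\sharp$. By (\ref{mod}), shifting the sides of a rectangle of bounded diameter by $O(\tau)$ changes the integral of $D$ by $O(\sqrt\tau)=O(\omega)$. Hence, for $z,z',(t,z_2)\in Z$:

\smallskip
(i) $\Box V(z,z')\le C\omega$ if $\rho(z)\rho(z')>0$;

(ii) if $\xi_2<r$, then $V(z)-V(t,z_2)=\Box V(z,(t,0))\le C\omega$ whenever $\rho(z)>0$, and likewise with the coordinates interchanged;

(iii) if $\xi_1,\xi_2<r$, then $V-m/L\ge-C\omega$ on $Z$, and $V(z)-m/L\le C\omega$ whenever $\rho(z)>0$.

\smallskip
\noindent Without the conditions on $\rho$, the left-hand sides are still bounded by $C$ in absolute value. When we integrate these inequalities against $\nu$, the contribution of $\rho'$ is therefore absorbed in the error terms below.

\smallskip
{\em Step 2: decomposition.} Let $G_if(x)=\psi_i(x)\int_0^\infty\psi_i(t)(f(x)-f(t))\,dt$. The covariance of two odd functions $f,g$ under the density $\varphi(\cdot-\xi_i)$ equals $\int_0^\infty(\kappa_if+G_if)g$. Both $V$ and $F$ are odd in each variable, so
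\[
\langle V,F\rangle_\xi=\int_Z\big[(\kappa_1+G_1)\otimes(\kappa_2+G_2)V\big]F .
\]
We expand this into four terms. The term with $\kappa_1\otimes\kappa_2$ equals
\[
\Gamma(\xi)+\int_Z(\kappa_1\otimes\kappa_2)(V-m/L)(\nu-L),
\]
which is at most $\Gamma(\xi)+CL\omega$ by (iii). The term with $G_1\otimes\kappa_2$ equals
\[
\iiint\psi_1(x)\psi_1(t)\kappa_2(y)\big(V(x,y)-V(t,y)\big)\nu(x,y)\,dt\,dx\,dy,
\]
because the constant $L$ contributes zero by antisymmetry. By (ii) it is at most $CL\omega$. The same bound holds for $\kappa_1\otimes G_2$.

\smallskip
{\em Step 3: the term with $G_1\otimes G_2$.} Put $b=\bar\psi_1\bar\psi_2\le1$. The term vanishes if $b=0$, so assume $b>0$. Since $\|\psi_t\|_{C^1}\le C\min(1,t)$ and $\bar\psi_t\ge c\min(1,t)$, the probability densities $v_i=\psi_i/\bar\psi_i$ are bounded in $C^1$. They vanish at $0$. Let $v=v_1\otimes v_2$, and let $\widehat V$ be $V$ centered in each variable with respect to $v$. The term to be estimated is $b^2\int v\widehat VF=b^2\int v\widehat V\nu$.

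Let $n_1,n_2$ be the marginal densities of $v\nu$. Their common mass is
\[
M=L+\int(v_1'\otimes v_2')W\ge L-Ck\ge L/2 .
\]
Integrate (i) against $v\nu(z)\,v\nu(z')$. Since $\Box V=\Box\widehat V$, we get
\begin{equation}\label{sw}
M\int v\widehat V\nu\le\int\widehat V\,(n_1\otimes n_2)+CL^2\omega .
\end{equation}
The functions $d_i(x)=\int_0^x(n_i-Mv_i)$ are supported in the sides of $Z$. By the centering of $\widehat V$, integration by parts and (\ref{Wb}),
\begin{equation}\label{cub}
\int\widehat V\,(n_1\otimes n_2)=\int\widehat V\,(d_1'\otimes d_2')=\int W\,(d_1\otimes d_2)\le Ck\|d_1\|_1\|d_2\|_1 .
\end{equation}
Since $F$ is odd in $y$, we have $n_1=v_1(L+H')$, where
\[
H(x)=-\frac1{\bar\psi_2}\int_\R\varphi'(y-\xi_2)\widetilde W(x,y)\,dy .
\]
Using $W$ in place of $\widetilde W$ would change $H$ only by a constant. In particular $H$ is even. Now
\[
d_1(x)=v_1(x)H(x)-\int_0^xv_1'H+\Big(\int_0^\infty v_1'H\Big)\int_0^xv_1 .
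\]
By $\varphi'^2\le C\varphi$ and the Cauchy--Schwarz inequality in each variable,
\[
\|d_1\|_1\le\frac C{\bar\psi_1}\int_\R(\varphi+|\varphi'|)(x-\xi_1)\,|H(x)|\,dx\le\frac Cb\,e(\xi)^{1/2}.
\]
The same bound holds for $d_2$. So (\ref{sw}) and (\ref{cub}) give
\[
b^2\int v\widehat V\nu\le\frac{Ck}L\,e(\xi)+CL\omega .
\]
Finally $Ck/L\le\frac14$ for large $k$.
\end{proof}

For a square $B$ of side $2K$, choose a smooth function $0\le\eta_B\le1$, equal to $1$ on $B$ and supported in $2B$, with $|\nabla\eta_B|\le C/K$ and $|\nabla^2\eta_B|\le C/K^2$.

\begin{Pro}\label{P2}
For every square $B$ of side $2K$,
\[
\int_Be\le\frac C{|3B|}\int_{3B}W^2+\frac CK+2\int\eta_B^2\Gamma .
\]
\end{Pro}

\begin{proof}
We have $\partial_{\xi_1}\langle f,g\rangle=\langle f_x,g\rangle+\langle f,g_x\rangle$, and similarly for $\xi_2$. It follows that
\[
\langle V,F\rangle=e-\partial_{\xi_1}\langle V_y,W\rangle-\partial_{\xi_2}\langle V_x,W\rangle+\partial_{\xi_1}\partial_{\xi_2}\langle V,W\rangle .
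\]
Let $g(\xi)$ be the integral of $W^2$ over $\xi+[-1,1]^2$. The mixed differences of $V,V_x,V_y$ are integrals of $W$. For instance,
\[
\Box V_y(z,z')=\int_{z_1}^{z_1'}\big(W(x,z_2')-W(x,z_2)\big)dx .
\]
Hence $\langle f,f\rangle\le Cg$ for each $f\in\{V,V_x,V_y,W\}$. Writing $\eta=\eta_B$ and integrating by parts in $\xi$, we obtain
\[
\int\eta^2\langle V,F\rangle\ge\int\eta^2e-\frac CK\int\eta\sqrt{eg}-\frac C{K^2}\int_{2B}g\ge\frac34\int\eta^2e-\frac C{K^2}\int_{3B}W^2 .
\]
Combine this with Proposition~\ref{P1}.
\end{proof}

\section{Decay of the energy}\label{sec:decay}

We apply Proposition~\ref{P2} twice. First, (\ref{Wb}) shows that a square of side $2K$ carries energy $O(k^2)$, so that $e$ is small at most points, for many shapes. This makes $W$ small in mean square. The second application then shows that the total energy is small. The next two lemmas lead from $e$ back to $D$.

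\begin{Lem}\label{hole}
Let $R_1,\dots,R_n$ be rectangles with disjoint interiors, all contained in $z+[-r/4,r/4]^2$. Assume that their $\tau$-neighborhoods lie in $\Omega$ and contain no point of $P$. Then
\[
e(\xi)\ge cL^2\sum_i|R_i|^3\qquad\mbox{for }|\xi-z|\le r/4 .
\]
\end{Lem}

\begin{proof}
We have $W_{xy}=-L$ on $R_i$. Let $h_i$ be the product Haar function of $R_i$, with values $\pm1$. It is orthogonal to all functions of one variable, so $|\int\widetilde Wh_i|=L|R_i|^2/16$. Hence $\int_{R_i}\widetilde W^2\ge L^2|R_i|^3/256$. Finally $w_\xi\ge\varphi(r/2)^2$ on $R_i$.
\end{proof}

Let $Q(z)$ be the square of side $13$ centered at $z$, and put $E(z)=\int_{2Q(z)}e$.

\begin{Lem}\label{conv}
Every rectangle $R\subset Q(z)$ satisfies $|\int_RD|\le C(E(z)^{1/12}+K^{-4})$.
\end{Lem}

\begin{proof}
The reflection lines cut $R$ into boundedly many pieces, so by symmetry we may assume $R\subset\Omega$. Let $s=C_1E(z)^{1/6}+4\tau$, where $C_1$ is a large absolute constant. We show that $|\int_RD|\le C(\sqrt s+\eps)$. This follows from (\ref{mod}) if $s>r/4$, or if a side of $R$ is shorter than $2s$.

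Otherwise consider the four squares of side $s$ in the corners of $R$. Each contains a point of $P$. For if one were empty, Lemma~\ref{hole}, applied to the concentric square of side $s/2$, would give $E(z)\ge cs^6>E(z)$.

Apply (\ref{S}) to points in the lower left and upper right squares. With (\ref{mod}), this gives $\int_RD\le C(\eps+\sqrt s)$. The other two squares give the same bound for $-\int_RD$.
\end{proof}

\begin{Pro}\label{P3}
Assume that $|m|\le K^{-2}$, or that $\ell,h\le SK^{-10}$. Then, for every square $B$ of side $2K$,
\[
\int_Be\le CK^{-1/20}+2\int\eta_B^2\Gamma .
\]
\end{Pro}

\begin{proof}
In the coordinates of Section~\ref{sec:local}, $W(z)$ is the mean of $D$ on a rectangle of width $\tau\ell$ and height $\tau h$. By (\ref{teles}), with $u$ and $R_a$ taken in those coordinates,
\begin{equation}\label{Wsum}
|W(z)|\le C\sum_a\big(\eps+u(13R_a(z))^{1/3}\big).
\end{equation}
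The sum has $O(k)$ terms, indexed by the dyadic $a$ with $\tau\ell\le a\le\min(1/(\tau h),2S)$.

Fix such an $a$ and consider the shape
\[
h'=\min(L/a,4S),\qquad\ell'=L/h'\ge a .
\]
Denote its associated objects by $e',E',Q',\Gamma'$. If $h'=L/a$, then $13R_a(z)\subset Q'(z)$. If $h'=4S$, then $Q'(z)$ is at least as wide as $13R_a(z)$ and covers a full vertical period of $U$. In both cases Lemma~\ref{conv} gives
\begin{equation}\label{uE}
u(13R_a(z))\le CL\big(E'(z)^{1/12}+K^{-4}\big).
\end{equation}
The factor $L$ comes from the change of coordinates.

Let $B'$ be any square of side $2K$ in the coordinates of $(\ell',h')$. We claim that $\int\eta_{B'}^2\Gamma'\le C$. If $|m|\le K^{-2}$, this follows from $\Gamma'\le|m|$. In the other case, $\ell'\le K^8\ell$ and $h'\le K^8h$ are at most $SK^{-2}$. So $2B'$ meets the $r$-neighborhood of at most one lattice point, and we use $\Gamma'\le|m|\le C$.

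Proposition~\ref{P2} and (\ref{Wb}) now give $\int_{B'}e'\le Ck^2$. Hence the integral of $E'$ over any horizontal or vertical segment of length $K$ is at most $Ck^2$. Since $\ell'h'=\ell h$, the set $3B$ is, in the new coordinates, a rectangle with a side of length at least $6K$. By Fubini's theorem, the mean of $E'$ on $3B$ is at most $Ck^2/K$.

From (\ref{Wsum}), (\ref{uE}) and Jensen's inequality we obtain
\[
\frac1{|3B|}\int_{3B}W^2\le Ck^2L^{2/3}(k^2/K)^{1/18}\le CK^{-1/20}.
\]
Insert this into Proposition~\ref{P2} for the shape $(\ell,h)$.
\end{proof}

\section{The gain from an additional point}\label{sec:gain}

It remains to remove the term $\Gamma$. For this we use the global condition $\sigma(\Omega)=0$.

\begin{Pro}\label{P4}
Along any sequence of stable sets with $A\to\infty$, we have $m\to0$.
\end{Pro}

\begin{proof}
Suppose that $m\le-\delta<0$ along a subsequence. We begin in the coordinates where $\Omega=[0,S]^2$. By (\ref{M2}) and (\ref{mod}), there is $t_0\in(0,1)$, depending only on $\delta$, such that
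\begin{equation}\label{empty}
P\cap\{xy\le t_0\}=\emptyset .
\end{equation}
We choose $k$ large in terms of $t_0$, and then go far enough along the subsequence.

\smallskip
{\em Step 1: choice of a shape.} Let $\zeta(x)=\int_0^r\kappa_t(x)\,dt$. This function is smooth and nonnegative on $\R_+$, it vanishes beyond $2r$, and $\zeta(0)=1$. Put $\zeta_a=\zeta(\cdot/a)$ and $\gamma_a=1-\zeta_a$. We claim that some shape satisfies
\begin{equation}\label{good}
\ell,h\le SK^{-10}\qquad\mbox{and}\qquad\sigma(\zeta_\ell\otimes\zeta_h)\ge-C .
\end{equation}

Since $\gamma_a(x)=-\int_0^\infty\min(x,t)\gamma_a''(t)\,dt$, formulas (\ref{ibp}) and (\ref{norm}) give $|\sigma(\gamma_a\otimes\gamma_b)|\le C$ whenever $ab\ge1$. Put $\alpha(a)=\sigma(\gamma_a\otimes1)$ and $\beta(b)=\sigma(1\otimes\gamma_b)$. As $\sigma(\Omega)=0$,
\begin{equation}\label{ab}
|\sigma(\zeta_a\otimes\zeta_b)+\alpha(a)+\beta(b)|\le C\qquad(ab\ge1).
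\end{equation}
For $ab=1$, the inequality $\sigma\ge-\lambda$ gives $\sigma(\zeta_a\otimes\zeta_b)\ge-C$. Hence $\alpha(a)+\beta(1/a)\le C$.

By (\ref{empty}) there are no points on the axes. So Lemma~\ref{mass}, the covering (\ref{cover}) and the bound $|\gamma_a(x)|\le C\min(1,x/a)$ yield
\[
\alpha(a)=\sigma(\gamma_a\otimes\gamma_{1/a})+\sigma(\gamma_a\otimes\zeta_{1/a})\le C(1+S/a).
\]
The same bound holds for $\beta$.

Let $n$ be the largest integer with $L^n\le SK^{-10}$. Regrouping the terms,
\begin{align*}
\sum_{j=1-n}^n\big(\alpha(L^j)+\beta(L^{1-j})\big)&=\sum_{|j|<n}\big(\alpha(L^j)+\beta(L^{-j})\big)+\alpha(L^n)+\beta(L^n)\\
&\le Cn+CLK^{10}.
\end{align*}
With $k$ fixed, $n\to\infty$ along the subsequence. So eventually one of the $2n$ terms on the left is at most an absolute constant. By (\ref{ab}), the corresponding shape $(L^j,L^{1-j})$ satisfies (\ref{good}).

\smallskip
{\em Step 2: an upper bound for the energy.} Pass to the coordinates of this shape, and let $B=[-K,K]^2$. The origin is the only lattice point near $2B$, so
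\[
\int\eta_B^2\Gamma=\frac{4m}L\int_{\R_+^2}(\zeta\otimes\zeta)F .
\]
By (\ref{empty}), each point of $P$ in $[0,2r]^2$ has both coordinates larger than $t_0/L>\tau$. Its contribution to $\rho$ in (\ref{nu}) is therefore its own mass, spread uniformly over a square of side $\tau$. The total mass of these points is at most $\int_{[0,1]^2}\nu\le CL$. Since $F\ge\rho-L$, (\ref{good}) gives
\[
\int_{\R_+^2}(\zeta\otimes\zeta)F\ge\sigma(\zeta\otimes\zeta)-CL\tau\ge-C .
\]
As $-C\le m\le0$, Proposition~\ref{P3} implies
\begin{equation}\label{up}
\int_Be\le CK^{-1/20}+C/L\le C/L .
\end{equation}

{\em Step 3: a lower bound.} Let $t=t_0/(4L)$ and $R_i=[2^{-i-1},2^{-i}]\times[2^{i-1}t,2^it]$. These rectangles have disjoint interiors and area $t/4$. At least $\log_2L-10$ of them lie in $[0,r/4]^2$. For large $k$, their $\tau$-neighborhoods lie in $\Omega\cap\{xy\le t_0/L\}$, which contains no point of $P$. Lemma~\ref{hole} gives
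\[
\int_Be\ge c\,t_0^3\,(\log_2L-10)/L .
\]
This contradicts (\ref{up}) when $k$ is large in terms of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T2}]
It suffices to show that $A$ is bounded. Suppose that $A\to\infty$ along a sequence of stable sets, and fix a large $k$. By Proposition~\ref{P4}, eventually $|m|\le K^{-3}$. Then Proposition~\ref{P3} gives $E(z)\le CK^{-1/20}$ for every shape and every $z$.

Return to $\Omega=[0,S]^2$. Every rectangle $R\subset\Omega$ with $|R|\le1$ lies in a rectangle of width $\ell$ and height $h$, for some shape $(\ell,h)$. To see this, round its sides up to dyadic numbers, and then double sides shorter than $4S$ until the area is $L$. By Lemma~\ref{conv},
\[
\Big|\int_RD\Big|\le CLK^{-1/240}\le\frac1{16},
\]
provided $k$ was chosen large enough.

An arbitrary rectangle $R\subset\Omega$ splits into at most $|R|+1$ rectangles of area at most $1$. Hence $|\int_RD|\le\frac14|R|+\frac1{16}$. In the original units this says that $A/4$ is admissible, which contradicts the minimality of $A$.
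\end{proof}

\section{Application to Latin hypercube designs}\label{sec:latin}

A permutation $\pi$ of $\{1,\dots,N\}$ defines the Latin hypercube design
\[
P_\pi=\Big\{\Big(\frac{2i-1}{2N},\frac{2\pi(i)-1}{2N}\Big):\ 1\le i\le N\Big\}.
\]
Swaps correspond to transpositions, while moves are not available. In the theory of uniform designs one searches among these sets for a small {\em centered} $L^2$-discrepancy \cite{Hic,FMW}. Its square is the integral over $z$ of the squared discrepancy of the box between $z$ and the nearest vertex of the unit square, plus one-dimensional terms which do not depend on $\pi$.

\begin{Thm}\label{T3}
Assume that no transposition decreases the $L^2$-discrepancy of $P_\pi$, or that no transposition decreases its centered $L^2$-discrepancy. Then $P_\pi$ satisfies the conclusions of Theorems~\ref{T1} and~\ref{T2}.
\end{Thm}

\begin{proof}
We run the same proof without boundary terms. Define $\mu$ by spreading each point uniformly over its grid square of side $1/N$, and define $\sigma,D,U$ from this measure. This changes the discrepancy of a box anchored at any vertex by at most $2$. Both marginals of $\sigma$ vanish. So $D=0$ on the boundary, and the four anchored boxes at $z$ have $\sigma$-measure $\pm D(z)$.

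For either criterion, (\ref{stab}) therefore holds for swaps with $\frac52$ in place of $\frac12$. This gives (\ref{S}) with $\eps=5/(2A)$. Before rescaling, $U$ is $N$-Lipschitz in each variable. Summing the swap inequalities over all pairs thus gives
\[
2N\|D\|_2^2=\iint\Box U\,d\mu\,d\mu\le CN^2,
\]
which replaces (\ref{apriori}).

After rescaling, extend $U$ {\em evenly} across all the lines $x\in S\Z$ and $y\in S\Z$. Then $D$ is continuous and $D_{xy}=\mu^\sharp-\lambda$ on $\R^2$, where $\mu^\sharp\ge0$ is the even extension of $\mu$. Inequality (\ref{u}) holds, and (\ref{S}) holds for all reflected points.

The trapezoid argument now proves Lemma~\ref{mass} for $\mu^\sharp$ and every rectangle of the plane. The proof of Lemma~\ref{incr} then applies both as written and to the kernel of $T_a-T_{2a}$ on $\R$, without folding. So all of Section~\ref{sec:local} remains valid.

In the coordinates of any shape, a grid square has sides at most $4/(AL)$, which is at most $\tau$ for large $A$. Hence $\nu=L+F$ is nonnegative on $\R^2$, and positive only within $\tau$ of a reflected point. In Proposition~\ref{P1}, integrate over $\R$ instead of $\R_+$, and take $\psi_t=\varphi(\cdot-t)$, $\bar\psi_t=1$ and $\kappa_t=0$. Only (i) and Step~3 are needed, no parity is used, and $\Gamma=0$.

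Proposition~\ref{P2}, Section~\ref{sec:decay} and the concluding argument of Section~\ref{sec:gain} now apply with $m=0$. Proposition~\ref{P4} is not needed.
\end{proof}

\begin{Cor}
Start from any permutation, and apply transpositions which decrease the $L^2$-discrepancy, in any order, as long as there is one. The process stops after at most $32N^5$ steps, at a design satisfying (\ref{main}).
\end{Cor}

\begin{proof}
Warnock's formula \cite{War} reads
\[
\|D_P\|_2^2=\sum_{p,q\in P}(1-p_1\vee q_1)(1-p_2\vee q_2)-\frac N2\sum_{p\in P}(1-p_1^2)(1-p_2^2)+\frac{N^2}9 .
\]
So each step lowers $\|D_P\|_2^2\le N^2$ by a positive multiple of $1/(32N^3)$. Theorem~\ref{T3} applies to the final design.
\end{proof}

\end{document}
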